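# The sharp constant in the global limiting absorption principle for massless Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_0$ be the free massless Dirac operator on $\mathbb R^n$. For $n\ge3$ and every nonincreasing weight $V=V(|x|)\ge0$ we prove
$$\sup_{z\notin\mathbb R}\big\|V^{1/2}(H_0-z)^{-1}V^{1/2}\big\|=\frac4\pi\int_0^\infty V(r)\,dr .$$
For $n=2$ the identity holds when $\log V$ is a convex function of $r^2$, and it fails for some nonincreasing weights. In particular, the best constant in the global limiting absorption principle of Carey et al. is $2$ in every dimension $n\ge2$. We deduce the sharp threshold for spectral stability under complex matrix potentials.

## 1. Introduction

Let $n\ge2$ and $N=2^{\lfloor (n+1)/2\rfloor}$. Let $\alpha_1,\dots,\alpha_n,\beta$ be anticommuting Hermitian $N\times N$ matrices with square $I$. Put $H_0=-i\alpha\cdot\nabla$ on $L^2(\mathbb R^n;\mathbb C^N)$ and $R(z)=(H_0-z)^{-1}$. For a measurable weight $V\geq 0$ on $\mathbb R^n$, set
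$$\mathcal C(V)=\sup_{z\notin\mathbb R}\|V^{1/2}R(z)V^{1/2}\|\in[0,\infty].$$
If $V$ is unbounded, the norm is that of the sesquilinear form on $\operatorname{dom}V^{1/2}$. The functional $\mathcal C$ is homogeneous and monotone. If $0\le V_j\le V$ and $V_j\to V$ a.e., then $\mathcal C(V)=\sup_j\mathcal C(V_j)$.

We identify a radial weight with its profile and write $\int V=\int_0^\infty V(r)\,dr$.

### Previous results

Carey, Gesztesy, Kaad, Levitina, Nichols, Potapov and Sukochev [1] proved that $\mathcal C(\langle x\rangle^{-2})<\infty$ for all $n\ge2$. The strongest related results I know are the following.

* **Weaker decay.** Erdoğan, Goldberg and Green [2] proved the uniform bound for $V=\langle x\rangle^{-2s}$, for all $s>1/2$ and $n\ge2$, with an unspecified constant. For $n=3$, D'Ancona and Fanelli [3] had treated $V=|x|^{-1}(1+|\log|x||)^{-\sigma}$ with $\sigma>1$.
* **Explicit constants.** For $n\ge3$, D'Ancona, Fanelli, Krejčiřík and Schiavone [4] proved
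$$\mathcal C(V)\le 1152\,n\max\{\sqrt n,\sqrt[4]{64n+324}\}\ \sum_{j\in\mathbb Z}\ \sup_{2^{j-1}\le|x|<2^j}|x|V(x).\tag{1}$$
* **The imaginary part.** Suzuki [5], extending work of Ikoma and of Ikoma and Suzuki, computed optimal Kato smoothing constants. For radial $V$ with nonnegative Fourier transform, his result is equivalent to $\sup_z\|V^{1/2}\operatorname{Im}R(z)V^{1/2}\|=\int V$. This gives no upper bound for the full resolvent.
* **High frequencies.** Galkowski, Spence and Wunsch [6] found the optimal constant for cut-off Helmholtz resolvents in the high-frequency limit. It is governed by $2/\pi$ times the length of the longest ray.

So the finiteness of $\mathcal C(V)$ is well understood for decreasing weights. What is new here is its exact value, which requires sharp control of the full resolvent at every energy.

### New results

**Theorem 1.** Let $V:(0,\infty)\to[0,\infty)$ be nonincreasing.

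(a) If $n\ge3$, then $\mathcal C(V)=\frac4\pi\int V$.

(b) If $n=2$, the same identity holds whenever $V>0$ and $\log V$ is a convex function of $r^2$.

(c) If $n=2$, then always $\frac4\pi\int V\le\mathcal C(V)\le\frac9{2\pi}\int V$. The first inequality is strict for some compactly supported Lipschitz $V$.

Consequently, for every $n\ge2$ and $s>1/2$,
$$\sup_{z\notin\mathbb R}\|\langle x\rangle^{-s}(H_0-z)^{-1}\langle x\rangle^{-s}\|=\frac{2\,\Gamma(s-\frac12)}{\sqrt\pi\,\Gamma(s)} .$$
For $s=1$, the case treated in [1], the value is $2$. Applying Theorem 1 to the least nonincreasing radial majorant of a weight shows that the constant in (1) can be replaced by $8/\pi$ for $n\ge3$. For $n=2$, (1) holds with constant $9/\pi$.

**Theorem 2.** Let $V$ be bounded and as in Theorem 1(a) or (b). Consider measurable potentials $Q:\mathbb R^n\to\mathbb C^{N\times N}$ with $\|Q(x)\|\le V(|x|)$.

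(a) If $\int V<\pi/4$, every $H_0+Q$ is similar to $H_0$. It is unitarily equivalent to $H_0$ if $Q$ is Hermitian.

(b) If $\int V\le\pi/4$, every $H_0+Q$ has real spectrum.

(c) If $\int V>\pi/4$, some $H_0+Q$ has a non-real eigenvalue.

For example, when $n=3$ and $\|Q(x)\|\le c(1+|x|)^{-2}$, spectral stability is proved in [4] for $c<1.51\cdot10^{-5}$. The true threshold is $c=\pi/4$, in every dimension $n\ge2$. Theorem 2 is a higher-dimensional analogue of the Klaus–Shaw threshold for the Zakharov–Shabat system [7].

In odd dimensions there is also a sharp result without radial symmetry.

**Theorem 3.** If $n\ge3$ is odd and $A\subset\mathbb R^n$ is compact, then $\mathcal C(1_A)\le\frac2\pi\operatorname{diam}A$. Equality holds if $A$ is convex with nonempty interior.

### Method

In each partial wave, the weighted resolvent has norm less than $1$ if the phase shifts of the two potentials $\pm V$ differ by less than $\pi/2$. We then show that this difference is at most $2\int V$.

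The first step uses the antilinear eigenvalue problem for complex symmetric operators, which Prodan, Garcia and Putinar [8] applied to resolvent norms. The second uses Prüfer angles and Sonine's classical monotone energy. Theorem 3 uses the Lax–Phillips translation representation [9]. Standard facts about Bessel functions are from [10].

## 2. The lower bound

The Volterra operator $f\mapsto\int_0^sf$ on $L^2(0,L)$ has norm $2L/\pi$. By a change of variables, for $0\le w\in L^1(\mathbb R)$,
$$\Big\|f\mapsto w(s)^{1/2}\int_{-\infty}^sw^{1/2}f\Big\|_{L^2\to L^2}=\frac2\pi\int_{\mathbb R}w.\tag{2}$$
For $\operatorname{Im}z>0$, the kernel of $(-i\partial_s-z)^{-1}$ is $ie^{iz(s-s')}1_{s>s'}$. For a unit vector $\omega$, let $\Pi(\omega)=\frac12(I+\alpha\cdot\omega)$. This is a nonzero orthogonal projection.

**Lemma 4.** For every weight $V$ and unit vector $\omega$,
$$\mathcal C(V)\ge\frac2\pi\operatorname*{ess\,sup}_{y\perp\omega}\int_{\mathbb R}V(y+s\omega)\,ds .$$
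In particular, $\mathcal C(V)\ge\frac4\pi\int V$ for nonincreasing radial $V$.

*Proof.* We may assume that $V$ is bounded with compact support. The operator $e^{-i\lambda\omega\cdot x}R(\lambda+i\epsilon)e^{i\lambda\omega\cdot x}$ has symbol
$$\frac{\alpha\cdot(\xi+\lambda\omega)+\lambda+i\epsilon}{|\xi+\lambda\omega|^2-(\lambda+i\epsilon)^2}.$$
This is bounded by $1/\epsilon$ and tends to $\Pi(\omega)(\omega\cdot\xi-i\epsilon)^{-1}$ as $\lambda\to\infty$. So the operators converge strongly, and
$$\mathcal C(V)\ge\|V^{1/2}(-i\omega\cdot\nabla-i\epsilon)^{-1}V^{1/2}\|.$$
Let $\epsilon\downarrow0$ and apply (2) on each line parallel to $\omega$. For the last assertion let $y\to0$. ∎

## 3. Resolvent norms and phase shifts

### Partial waves

We recall the standard decomposition ([11, §4.6] for $n=3$, and [12] in general). Let $\alpha_r=\alpha\cdot x/|x|$ and
$$S=\tfrac{n-1}2-\sum_{j<k}\alpha_j\alpha_k(x_j\partial_k-x_k\partial_j).$$
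Then $H_0=-i\alpha_r\big(\partial_r+\frac{n-1}{2r}-\frac Sr\big)$. On the sphere, $S$ is self-adjoint, anticommutes with $\alpha_r$, commutes with $\beta$, and has spectrum $\pm(\frac{n-1}2+\mathbb N_0)$.

If $S\phi=\kappa\phi$ with $\kappa>0$, then $H_0$ acts on the functions
$$r^{-(n-1)/2}\big(u(r)\phi+iv(r)\alpha_r\phi\big)\tag{3}$$
through the following operator on $y=(u,v)^T\in L^2(0,\infty)^2$:
$$h_\kappa=\begin{pmatrix}0&\partial_r+\kappa/r\\-\partial_r+\kappa/r&0\end{pmatrix}.$$
It is essentially self-adjoint on $C_c^\infty(0,\infty)^2$ because $\kappa\ge\frac12$. Thus $H_0$ is an orthogonal sum of the operators $h_\kappa$ with $\kappa\in\frac{n-1}2+\mathbb N_0$.

### Free solutions

Fix $\kappa$. The equation $h_\kappa y=y$, in a variable $t>0$, has the solutions
$$\varphi(t)=\sqrt{\tfrac{\pi t}2}\begin{pmatrix}J_{\kappa-1/2}(t)\\J_{\kappa+1/2}(t)\end{pmatrix},\qquad \psi(t)=\sqrt{\tfrac{\pi t}2}\begin{pmatrix}H^{(1)}_{\kappa-1/2}(t)\\H^{(1)}_{\kappa+1/2}(t)\end{pmatrix}.$$
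Put $Y_\eta=\operatorname{Re}(e^{i\eta}\psi)$, so that $Y_0=\varphi$. As $t\to\infty$, uniformly in $\eta$,
$$Y_\eta(t)=\big(\cos(t+\eta-\tfrac{\kappa\pi}2),\ \sin(t+\eta-\tfrac{\kappa\pi}2)\big)^T+o(1).\tag{4}$$

Let $\Theta(t,\eta)$ be the continuous polar angle of $Y_\eta(t)$, normalized by $\Theta(0+,0)=0$. The Wronskian $\det(Y_\eta,\partial_\eta Y_\eta)$ equals $1$. Hence
$$\partial_\eta\Theta=|Y_\eta|^{-2},\qquad \partial_t\Theta=b(t,\Theta),\qquad\text{where } b(t,\theta):=1-\frac\kappa t\sin2\theta .$$
So $\theta=\Theta(t,\eta)$ has a smooth inverse $\eta(t,\theta)$. With $Y=(u,v)^T=Y_{\eta(t,\theta)}(t)$,
$$\partial_\theta\eta=|Y|^2,\qquad\partial_t\eta=-E,\qquad\text{where } E(t,\theta):=b\,|Y|^2=u^2+v^2-\frac{2\kappa}tuv.\tag{5}$$
For $0<|\eta|<\pi$, the second component of $Y_\eta$ dominates as $t\to0$, and $\Theta(0+,\eta)=\frac\pi2\operatorname{sgn}\eta$. Therefore
$$\eta(t,\theta)\to0\quad\text{as }(t,\theta)\to(0,0).\tag{6}$$

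### Prüfer angles

For a bounded real function $p$, the equation $h_\kappa y=py$ has a *regular solution* $y=r^\kappa((1,0)^T+O(r))$. Every solution bounded near $0$ is a multiple of it. Its polar angle $\theta_p$ satisfies
$$\theta_p'=p-\frac\kappa r\sin2\theta_p,\qquad\theta_p(0)=0.\tag{7}$$
The difference $D=\theta_{p_2}-\theta_{p_1}$ solves $D'=p_2-p_1-c(r)D/r$, where $c$ is bounded and $c(0+)=2\kappa$. Thus
$$D(r)=\int_0^r(p_2-p_1)(s)\exp\Big(-\int_s^r\frac{c(\rho)}\rho\,d\rho\Big)ds .$$
It follows that $\theta_p(r)$ is increasing in $p|_{[0,r]}$ and continuous under uniform convergence of $p$.

For bounded $W\ge0$ and $\lambda>0$, define
$$\Delta_\kappa(W,\lambda)=\limsup_{r\to\infty}\big(\theta_{\lambda+W}(r)-\theta_{\lambda-W}(r)\big).$$
This is nonnegative and increasing in $W$. If $W$ has compact support, then $\eta_\pm=\eta(\lambda r,\theta_{\lambda\pm W}(r))$ is constant for large $r$, and $\Delta_\kappa=\eta_+-\eta_-$ by (4). In that case $s\mapsto\Delta_\kappa(sW,\lambda)$ is continuous.

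**Proposition 5.** Let $W\ge0$ be bounded and radial, and let $\kappa$ range over $\frac{n-1}2+\mathbb N_0$.

(a) If $\Delta_\kappa(W,\lambda)<\pi/2$ for all $\kappa$ and all $\lambda>0$, then $\mathcal C(W)\le1$.

(b) If $W$ has compact support and $\Delta_\kappa(W,\lambda)>\pi/2$ for some $\kappa$ and $\lambda$, then $\mathcal C(W)>1$.

*Proof.* Truncating $W$ decreases $\Delta_\kappa$, so we may assume compact support in (a) as well. For $\operatorname{Im}z>0$, the kernel of $(h_\kappa-z)^{-1}$ is
$$G_z(r,s)=i\psi(zr)\varphi(zs)^T\quad(r>s),\qquad G_z(s,r)=G_z(r,s)^T.$$
Near $0$ we have $|\varphi(t)|\lesssim|t|^\kappa$ and $|\psi(t)|\lesssim|t|^{-\kappa}$. So the kernel is bounded for bounded $r,s$, locally uniformly in $z\neq0$ in the closed upper half-plane. Hence $K(z)=W^{1/2}G_zW^{1/2}$ is Hilbert–Schmidt and continuous on $\{\operatorname{Im}z\ge0,\ z\ne0\}$.

Suppose $\sigma=\|K(z)\|>0$. By the symmetry of the kernel, the antilinear map $Tf=\overline{K(z)f}$ satisfies $T^2=K(z)^*K(z)$. Choose $f_0\ne0$ with $T^2f_0=\sigma^2f_0$. Take $f=f_0+\sigma^{-1}Tf_0$, or $f=if_0$ if that vector vanishes. Then $K(z)f=\sigma\bar f$. So $y=G_zW^{1/2}f$ is nonzero, is bounded near $0$, and solves
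$$(h_\kappa-z)y=\sigma^{-1}W\bar y.\tag{8}$$

(a) Take $z=\lambda>0$. By (8), $y_+=\operatorname{Re}y$ and $y_-=\operatorname{Im}y$ are multiples of the regular solutions for $p=\lambda\pm W/\sigma$. For large $r$ we have $y=c\,\psi(\lambda r)$, and $c\ne0$ by uniqueness for ordinary differential equations. Writing $c=|c|e^{i\eta}$, we get $y_+=|c|Y_\eta(\lambda r)$ and $y_-=|c|Y_{\eta-\pi/2}(\lambda r)$ there. Hence
$$\Delta_\kappa(W/\sigma,\lambda)\in\tfrac\pi2+\pi\mathbb Z.$$
If $\sigma\ge1$, this contradicts $0\le\Delta_\kappa(W/\sigma,\lambda)\le\Delta_\kappa(W,\lambda)<\pi/2$. So $\|K(\lambda)\|<1$.

Conjugation by $\operatorname{diag}(1,-1)$ changes $h_\kappa$ to $-h_\kappa$, so the same bound holds for $\lambda<0$. The function $K$ is holomorphic in the upper half-plane. It is bounded there because $\mathcal C(\langle x\rangle^{-2})<\infty$ by [1]. The Phragmén–Lindelöf principle gives $\|K(z)\|\le1$. The lower half-plane follows by taking adjoints.

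(b) Choose $s\in(0,1)$ with $\Delta_\kappa(sW,\lambda)=\pi/2$. Positive multiples $y_\pm$ of the regular solutions for $\lambda\pm sW$ then equal $Y_\eta(\lambda r)$ and $Y_{\eta-\pi/2}(\lambda r)$ for large $r$.

The function $y=y_++iy_-$ is bounded near $0$, is a multiple of $\psi(\lambda r)$ for large $r$, and solves $(h_\kappa-\lambda)y=sW\bar y$. Hence $y=sG_\lambda W\bar y$, which gives $\|K(\lambda)\|\ge1/s>1$. By continuity of $K$, $\mathcal C(W)>1$. ∎

## 4. The phase-shift inequality

Put $g(t,\theta)=1-E(t,\theta)$.

**Lemma 6.** (a) If $\kappa\ge1$, then $g\ge0$.

(b) If $\kappa=\frac12$, then $g\ge-1/(8t^2)$ and $g(t,\pi/2)<0$. Where $b>0$,
$$8t^2g\ge b\,\Lambda,\qquad\Lambda(t,\theta):=\frac{3\cos^2\theta-b}{b\,\big(b+\frac{3\cos^2\theta}{8t^2}\big)}.\tag{9}$$
Moreover, $g\ge0$ whenever $b\le3\cos^2\theta$.

*Proof.* (a) For fixed $\eta$, the components of $Y_\eta$ satisfy $u'=\kappa u/t-v$ and $u''+(1-\kappa(\kappa-1)t^{-2})u=0$. Sonine's energy
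$$u'^2+\Big(1-\frac{\kappa(\kappa-1)}{t^2}\Big)u^2=E+\frac{\kappa u^2}{t^2}$$
has derivative $2\kappa(\kappa-1)u^2/t^3\ge0$ and tends to $1$ at infinity. Hence $E\le1$.

(b) We use the following representation, of a type found in [13]:
$$f(z):=\frac{K_1(z)}{K_0(z)}-1=\int_0^\infty\frac{d\nu(s)}{z+s},\qquad d\nu(s)=\frac{ds}{s\,(K_0(s)^2+\pi^2I_0(s)^2)}.$$
It is Cauchy's formula on a keyhole contour. Indeed, $K_0$ has no zeros in $|\arg z|\le\pi$ [10, §15.7]. In that region $zf(z)\to0$ as $z\to0$, and $f(z)=\frac1{2z}-\frac1{8z^2}+O(z^{-3})$ as $z\to\infty$. The jump across the cut follows from $K_j(se^{i\pi})=(-1)^jK_j(s)-i\pi I_j(s)$ and $I_0K_1+I_1K_0=1/s$.

The expansion at infinity gives $\int d\nu=\frac12$ and $\int s\,d\nu=\frac18$.

Let $U(t)=\sqrt{\pi t/2}\,H_0^{(1)}(t)$, which is a constant multiple of $\sqrt t\,K_0(-it)$. The representation gives $U'/U=\zeta+i(1+\delta)$, where
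$$\delta=\int\frac{s\,d\nu}{t^2+s^2}>0,\qquad\zeta=\int\frac{s^2\,d\nu}{t(t^2+s^2)} .$$
Put $\varepsilon=1/(8t^2)$. Then $\varepsilon-\delta=\int\frac{s^3\,d\nu}{t^2(t^2+s^2)}$, so Cauchy–Schwarz gives $\zeta^2\le\delta(\varepsilon-\delta)$.

Write $e^{i\eta}U=u+i\tilde u$. The Wronskian identity is $(1+\delta)(u^2+\tilde u^2)=1$, and $u'=\zeta u-(1+\delta)\tilde u$. By Cauchy–Schwarz again,
$$u'^2\le\Big(\frac{\zeta^2}\delta+1+\delta\Big)\big(\delta u^2+(1+\delta)\tilde u^2\big)\le(1+\varepsilon)(1-u^2).$$
Since $E=u'^2+(1-2\varepsilon)u^2$, we obtain
$$g\ge\varepsilon(3u^2-1)\geq-\varepsilon.$$
If $b>0$, substitute $u^2=(1-g)\cos^2\theta/b$ and solve for $g$ to get (9). If $b\le0$, then $g\ge1$. Together these give the last assertion. Finally, at $\theta=\pi/2$ we have $u=0$, so $E=1+\delta>1$. ∎

In both cases $E(t,0)\le1$. By (5) and (6),
$$\eta(t,0)\ge-t.\tag{10}$$

**Standing assumptions.** In the rest of this section and in Section 5, $W\geq0$ is nonincreasing and locally Lipschitz on $[0,\infty)$, with $\int W\le\pi/4$. Replacing $W(r)$ by $\lambda^{-1}W(r/\lambda)$ preserves $\int W$ and all our hypotheses, so we take $\lambda=1$.

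Since $rW(r)\to0$ at infinity, the positive measure
$$d\mu=-rW'(r)\,dr$$
has total mass $\int W$. Put
$$p_\pm=1\pm W,\qquad\theta_\pm=\theta_{p_\pm},\qquad t_\pm=rp_\pm .$$

By comparison, $\theta_+>0$ on $(0,\infty)$. If $\theta_-(r)>0$, then $p_-(r)>0$, by comparison with $p=0$ and the monotonicity of $p_-$. Then (7) prevents $\theta_-$ from returning to $0$. Since $\theta_-'\to1$, there is a finite $r_0\ge0$ such that
$$\theta_-\le0\text{ on }[0,r_0],\qquad\theta_-(r_0)=0,\qquad\theta_->0\text{ and }p_->0\text{ on }(r_0,\infty).$$
Write $g_\pm(r)=g(t_\pm(r),\theta_\pm(r))$.

**Proposition 7.** We have
$$\Delta_\kappa(W,1)\le2\int W-\int_0^\infty g_+\,d\mu-\int_{r_0}^\infty g_-\,d\mu,\tag{11}$$
with equality if $W(0)<1$.

*Proof.* Where $p=p_\pm$ is positive, we have $\theta'=pb$ and $t'=p+rp'$. So (5) gives
$$\frac d{dr}\eta(t_\pm,\theta_\pm)=-E\,(p+rp')+|Y|^2pb=\pm(1-g_\pm)\frac{d\mu}{dr}.$$
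Since $g_\pm\to0$ at infinity, these two functions have limits there. Since $t_+-t_-\to0$, (4) shows that the difference of the limits is $\Delta_\kappa(W,1)$.

By (6), $\eta(t_+,\theta_+)\to0$ as $r\downarrow0$. By (6) and (10), the limit of $\eta(t_-,\theta_-)$ as $r\downarrow r_0$ is at least $-t_-(r_0)$. So (11) follows once we show
$$t_-(r_0)\le\mu([0,r_0]).\tag{12}$$

While $\theta_-\in[-\pi/2,0]$, equation (7) gives $\theta_-'\ge p_-\ge-W$. Since $\int W\le\pi/4$, the angle cannot reach $-\pi/2$. Therefore $0=\theta_-(r_0)\ge\int_0^{r_0}p_-$. Integration by parts gives $\mu([0,r_0])=t_-(r_0)-\int_0^{r_0}p_-$, which proves (12).

If $W(0)<1$, then $r_0=0$ and both initial limits vanish, so equality holds. ∎

**Proof of Theorem 1(a).** For $n\ge3$, every $\kappa$ is at least $1$. Lemma 6(a) and (11) give $\Delta_\kappa(W,\lambda)\le2\int W$. By Proposition 5, $\mathcal C(W)\le1$ whenever $\int W<\pi/4$.

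A general nonincreasing $V$ with $\int V<\pi/4$ is the a.e. limit of the Lipschitz nonincreasing weights $\epsilon^{-1}\int_{r+\epsilon}^{r+2\epsilon}V\le V(r)$. So $\mathcal C(V)\le1$. Homogeneity and Lemma 4 finish the proof. ∎

## 5. Dimension two

The channels $\kappa\ge\frac32$ are covered by Lemma 6(a), so let $\kappa=\frac12$. We treat the two signs together and drop the subscripts. For the sign $+$, the symbol $r_0$ means $0$. Put
$$\tau=\tan\theta,\qquad P=\frac b{\cos^2\theta}=1+\tau^2-\frac\tau t .$$
By Lemma 6(b), $g\ge0$ when $P\le3$.

**Lemma 8.** For the sign $+$, we have $t\le2\theta$ for all $r$, and $\theta\le\arctan\frac74$ for $r\le1$.

For the sign $-$ and $r>r_0$, we have $t\le2\theta+\frac\pi4$, and $t\ge1$ whenever $\theta\ge\frac\pi4$.

*Proof. Sign $+$.* Since $\sin2\theta\le2\theta$, (7) gives $(r\theta)'\ge rp$. As $p$ is nonincreasing, $r\theta\ge r^2p/2$. This is $t\le2\theta$.

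For $r\le1$, let $\xi(r)=\int_0^rp$. Then $t\le\xi<1.8$. The function $\bar\theta=\Theta(\xi,0)=\arctan(J_1(\xi)/J_0(\xi))$ satisfies
$$\bar\theta'=p\Big(1-\frac{\sin2\bar\theta}{2\xi}\Big)\ge p-\frac{\sin2\bar\theta}{2r}.$$
By comparison, $\theta\le\bar\theta$. The ratio $J_1/J_0$ increases on $[0,1.8]$. The alternating power series give $J_0(1.8)>0.339$ and $J_1(1.8)<0.585$. So $\tan\bar\theta<7/4$.

*Sign $-$.* Here $t'\ge p>0$. Consider $t-\sin2\theta$ up to the first time that $\theta=\pi/4$. It is nonnegative at $r_0$. Wherever it is negative we have $b<\frac12$, and its derivative is then at least $p(1-2b\cos2\theta)\ge0$. So it stays nonnegative.

Consequently $t\ge1$ from that time on, and $b\ge\frac12$ on all of $(r_0,\infty)$. Thus $\theta'\ge p/2$. With (12),
$$t(r)=t(r_0)+\int_{r_0}^rp+\mu((r_0,r])\le2\theta(r)+\frac\pi4 .\qquad∎$$

**Proof of Theorem 1(c).** If $t\ge1$, then $g\ge-\frac18$. If $t<1$, Lemma 8 gives $0<\theta\le\arctan\frac74$ for either sign, so $P<3$ and $g\ge0$. By (11), $\Delta_{1/2}\le\frac94\int W$. This is less than $\pi/2$ when $\int W<2\pi/9$. The upper bound now follows as in part (a).

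For strictness, let $j$ be the first positive zero of $J_0$. Then $\Theta(j,0)=\pi/2$. By Lemma 6(b), there are $c>0$ and a compact interval $I\subset(0,\infty)$ around $j$ on which $g(r,\Theta(r,0))\le-2c$.

Let $\mu_I$ and $\mu_L$ be the uniform probability measures on $I$ and $[L,2L]$. Set
$$\mu=a\mu_I+\Big(\frac\pi4-a\Big)\mu_L,\qquad W(r)=\int_r^\infty\frac{d\mu(s)}s .$$
Then $\int W=\pi/4$ and $\|W\|_\infty=O(a+1/L)$.

Fix $a>0$ small. For all large $L$, continuous dependence gives $g_\pm\le-c$ on $I$. Also $g_\pm\to0$ uniformly on $[L,2L]$ as $L\to\infty$. Equality holds in (11), so
$$\Delta_{1/2}(W,1)\ge\frac\pi2+2ac-o(1)>\frac\pi2$$
for large $L$. Proposition 5(b) gives $\mathcal C(W)>1=\frac4\pi\int W$. ∎

**Proof of Theorem 1(b).** We approximate $V$ from below by $V(\sqrt{r^2+\epsilon})$ and argue as in part (a). By (11), it suffices to prove, for each sign,
$$\int_{r_0}^\infty g\,d\mu\ge0\tag{13}$$
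when $W$ satisfies the standing assumptions and $\log W$ is convex in $r^2$. We will show that the initial positive part of $g$ outweighs all later negative parts.

Let $a(r)$ be minus the right derivative of $\log W$ with respect to $r^2$. It is positive and nonincreasing. Put $w=\frac12\sqrt{\pi a}$.

Convexity gives $W(s)\ge W(r)\exp(-a(r)(s^2-r^2))$. Integrating in $s$ and using $\int W\le\pi/4$, we get
$$W(r)\le w\exp(-4w^2r^2/\pi),\qquad\text{hence}\qquad rW(r)\le\sqrt{\frac{\pi}{8e}}<\frac12 .\tag{14}$$
Moreover,
$$\pi g\,d\mu=m\cdot8t^2g\cdot p\,dr,\qquad\text{where } m:=\frac{w^2W}{p^3}.\tag{15}$$

Let $r_1$ be the first $r>r_0$ at which $P=3$. It exists, because $P<3$ for $0<\theta\le\arctan\sqrt2$ and $P\to\infty$ as $\theta$ approaches $\pi/2$. Thus $g\ge0$ on $(r_0,r_1)$ and $\theta(r_1)>\arctan\sqrt2>0.95$.

For the sign $+$ and $r\le1$, (14) and Lemma 8 give $t\le\frac32$ and $0<\tau\le\frac74$, so $P<3$. Hence $r_1>1$ for this sign. For the sign $-$, Lemma 8 gives $t(r_1)\ge1$. So for both signs, $t\ge1$ and $\theta'=pb>0$ on $[r_1,\infty)$.

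**Step 1: the factor $m$.** We claim that $m$ is nonincreasing on $[r_1,\infty)$ and that
$$m\ge c_\pm\,m(r_1)\quad\text{on }(r_0,r_1),\qquad c_-=1,\quad c_+=0.7.\tag{16}$$

For the sign $-$, $m=w^2W/(1-W)^3$ is nonincreasing on $(r_0,\infty)$, which proves both claims.

For the sign $+$, write $m=w^2F(W)$ with $F(s)=s/(1+s)^3$. The function $F$ increases on $[0,\frac12]$ to its maximum $\frac4{27}$ and then decreases. By (14), $W<\frac12$ on $[r_1,\infty)$, so $m$ is nonincreasing there.

Now let $r\le r_1$, and write $w_1,W_1$ for the values at $r_1$. If $W\ge w_1$, then $m\ge W^2F(W)\ge w_1^2F(w_1)$, because $w\ge W$ and $s^2F(s)$ is increasing. If $W\le w_1$, then $m\ge w_1^2\min\{F(W_1),F(w_1)\}$. So it suffices to check that $F(w_1)\ge0.7F(W_1)$.

* If $w_1\le\frac12$, this follows from $W_1\le w_1$.
* If $\frac12\le w_1\le\frac43$, then $F(w_1)\ge\frac{36}{343}>0.7\cdot\frac4{27}$.
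* If $w_1\ge\frac43$, use $F(W_1)\le W_1\le w_1\exp(-4w_1^2/\pi)$ and $\exp(4w_1^2/\pi)\ge0.7(1+w_1)^3$. The last inequality holds at $\frac43$, where the sides are $9.61\ldots$ and $8.89\ldots$, and their ratio increases from there on.

**Step 2: the loss after $r_1$.** We show that
$$\pi\int_{r_1}^\infty g\,d\mu\ge-0.9\,m(r_1).\tag{17}$$

Let $\gamma(\theta)=\inf_{t\ge1}\Lambda(t,\theta)$, a continuous $\pi$-periodic function. In the variable $\tau$,
$$\Lambda\,d\theta=\frac{3-P}{P\,(P+\frac3{8t^2})}\,d\tau,\qquad\sup_{t\ge1}P=\bar P:=1+\tau^2+\max(-\tau,0).$$
So $\gamma\ge0$ for $\tau\in[-1,\sqrt2]$, and $\gamma\le0$ otherwise. Put
$$B=\int_0^{\sqrt2}\frac{2-\tau^2}{(1+\tau^2)^2}\,d\tau=\frac{\arctan\sqrt2}2+\frac1{\sqrt2}=1.1847\ldots$$

On the positive arc, $\gamma\,d\theta\ge\frac8{11}(3-\bar P)\bar P^{-2}d\tau$. Also $\bar P\le\frac74$ on $[-\frac12,0]$. So the integral of $\gamma$ over this arc is at least $\frac8{11}(B+\frac{10}{49})>1$.

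For the negative arc, let $\ell(\sigma)=(\sigma^2-2)/(1+\sigma^2)^2$ for $\sigma\ge\sqrt2$, and $\ell=0$ otherwise. This function is unimodal, with maximum $\frac1{12}$ and integral $B-\frac\pi4<0.4$.

If $P>3$, write $P=1+\sigma^2$ with $\sigma>\sqrt2$. Then $\Lambda\,d\theta\ge-\ell(\sigma)\,d\tau$. From $\sigma^2=\tau^2-\tau/t$ and $t\ge1$ we get
$$\tau-0.6\le\sigma\le\tau\quad(\tau>0),\qquad|\tau|\le\sigma\le|\tau|+0.5\quad(\tau<0).$$
Replacing a unimodal function by its supremum over a sliding window of length $L$ increases its integral by $L$ times its maximum. So the integral of $|\gamma|$ over the negative arc is at most $0.8+\frac{1.1}{12}<0.9$.

The arcs alternate, so the integral of $\gamma$ over any interval is at least $-0.9$. By (9) and (15), $\pi g\,d\mu\ge m\,\gamma(\theta)\theta'\,dr$ on $[r_1,\infty)$. Since $m$ is positive and nonincreasing there, the second mean value theorem gives (17).

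**Step 3: the gain before $r_1$.** We show that
$$\int_{r_0}^{r_1}8t^2g\,p\,dr\ge\begin{cases}1.40&\text{for the sign }+,\\1.04&\text{for the sign }-.\end{cases}\tag{18}$$

Eliminating $t$ from (9) gives
$$\Lambda=\frac{3\cos^2\theta-b}{D},\qquad D=b^2+\frac3{8\sin^2\theta}\,b(1-b)^2 .$$
For $0<\theta<\pi/2$, Lemma 8 gives
$$b\le1-\frac{\sin2\theta}{4\theta}\quad(\text{sign }+),\qquad b\le1-\frac{\sin2\theta}{4\theta+\pi/2}\quad(\text{sign }-).$$
Each fraction is a concave function divided by a positive affine one. So its minimum on an interval is attained at an endpoint. This gives the bounds $b\le\bar b_\pm$ on the five $\theta$-intervals $I$ in the table below.

In the table, $k$ is an upper bound for $3/(8\sin^2\theta)$ on $I$, and $\bar D_\pm$ is an upper bound for $D$ when $0<b\le\bar b_\pm$. In the first row we use $D\le\bar b^2+\frac{4k}{27}$. In the other rows we use $D\le\bar b^2+k\bar b(1-\bar b)^2$, which holds because $b^2+kb(1-b)^2$ increases on $[0,1]$ when $k\le3.2$.

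The number $M$ is a lower bound for $\int_I3\cos^2\theta\,d\theta$, which is computed from the antiderivative $\frac32\theta+\frac34\sin2\theta$. The number $G_\pm$ is a lower bound for $(M-0.15\,\bar b_\pm)/\bar D_\pm$.

| $I$ | $M$ | $k$ | $\bar b_+$ | $\bar D_+$ | $G_+$ | $\bar b_-$ | $\bar D_-$ | $G_-$ |
|---|---|---|---|---|---|---|---|---|
| $[0.20,0.35]$ | 0.416 | 9.6 | 0.54 | 1.72 | 0.19 | 0.84 | 2.13 | 0.13 |
| $[0.35,0.50]$ | 0.372 | 3.2 | 0.58 | 0.67 | 0.42 | 0.79 | 0.74 | 0.34 |
| $[0.50,0.65]$ | 0.316 | 1.64 | 0.63 | 0.54 | 0.41 | 0.77 | 0.66 | 0.30 |
| $[0.65,0.80]$ | 0.252 | 1.03 | 0.69 | 0.55 | 0.27 | 0.80 | 0.68 | 0.19 |
| $[0.80,0.95]$ | 0.185 | 0.73 | 0.76 | 0.61 | 0.11 | 0.83 | 0.71 | 0.08 |

Define $\gamma_*(\theta)=(3\cos^2\theta-\bar b_\pm)/\bar D_\pm>0$ on each $I$, and $\gamma_*=0$ elsewhere. On $(r_0,r_1)$ we have $8t^2g\ge b\,\gamma_*(\theta)$. This follows from (9) when $b>0$ and $\gamma_*>0$, and from $g\ge0$ otherwise. Since $pb=\theta'$,
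$$\int_{r_0}^{r_1}8t^2g\,p\,dr\ge\int_0^{\theta(r_1)}\gamma_*(\theta)\,d\theta\ge\sum_IG_\pm .$$
This change of variables does not require $\theta$ to be monotone. The column sums give (18).

Combining (15)–(18), we find
$$\pi\int_{r_0}^\infty g\,d\mu\ge m(r_1)\big(\min\{0.7\cdot1.40,\ 1.04\}-0.9\big)>0 .$$
This proves (13) and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Write $Q=V^{1/2}UV^{1/2}$ with $\|U(x)\|\le1$, and put $\mathcal K(z)=V^{1/2}R(z)V^{1/2}$.

(a) We use Kato's theorem [14, Theorem 1.5]: if $A$ and $B$ are $H_0$-smooth and $\sup_z\|AR(z)B^*\|<1$, then $H_0+B^*A$ is similar to $H_0$. A bounded operator $A$ is $H_0$-smooth if $AR(z)A^*$ is uniformly bounded.

By Theorem 1, $\sup_z\|\mathcal K(z)\|<1$. So Kato's theorem applies with $A=V^{1/2}$ and $B=U^*V^{1/2}$. Similar self-adjoint operators are unitarily equivalent.

(b) In each open half-plane, $\|\mathcal K(z)\|$ is subharmonic and at most $1$. It tends to $0$ as $|\operatorname{Im}z|\to\infty$. By the strong maximum principle, $\|\mathcal K(z)\|<1$. Hence $I+U\mathcal K(z)$ is invertible, and therefore so is $H_0+Q-z$.

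(c) Choose $W=V1_{[0,L]}$ with $\int W>\pi/4$. By Lemma 4, there are $\kappa$ and $z$ with $\operatorname{Im}z>0$ such that
$$\sigma=\|W^{1/2}(h_\kappa-z)^{-1}W^{1/2}\|>1.$$
As in the proof of Proposition 5, equation (8) has a nonzero solution $y\in\operatorname{dom}h_\kappa$.

Choose $\phi$ in (3) to be also an eigenvector of $\beta$. Then $\phi$ and $\alpha_r\phi$ are pointwise orthogonal. So the functions $\Psi$ and $\tilde\Psi$ obtained from $y$ and $\bar y$ through (3) satisfy $|\tilde\Psi(x)|=|\Psi(x)|$.

Put $Q=-\sigma^{-1}W\,\tilde\Psi\Psi^*/|\Psi|^2$, with $Q=0$ where $\Psi=0$. Then $\|Q(x)\|\le V(|x|)$, and (8) becomes $(H_0+Q)\Psi=z\Psi$. ∎

## 7. Proof of Theorem 3

Define $\mathcal U:L^2(\mathbb R^n;\mathbb C^N)\to L^2(\mathbb R\times S^{n-1};\mathbb C^N)$ by
$$(\mathcal Uf)(s,\omega)=(2\pi)^{-1/2}\int_{\mathbb R}e^{is\rho}\rho^{(n-1)/2}\,\Pi(\omega)\hat f(\rho\omega)\,d\rho,$$
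where $\hat f$ is the unitary Fourier transform. Since $\Pi(\omega)+\Pi(-\omega)=I$, the map $\mathcal U$ is an isometry. Since $\Pi(\omega)\,\alpha\cdot(\rho\omega)=\rho\,\Pi(\omega)$,
$$R(z)=\mathcal U^*(-i\partial_s-z)^{-1}\mathcal U .$$

Suppose $f$ is supported in $A$. Then $\rho\mapsto\hat f(\rho\omega)$ is the Fourier transform of a measure supported in $A_\omega=\{x\cdot\omega:x\in A\}$. As $n$ is odd, $\rho^{(n-1)/2}$ is a polynomial. So $\mathcal Uf(\cdot,\omega)$ is also supported in $A_\omega$.

For $\operatorname{Im}z>0$, the kernel of $(-i\partial_s-z)^{-1}$ has modulus at most $1_{s>s'}$. By (2),
$$\|1_AR(z)1_A\|\le\sup_\omega\|1_{A_\omega}(-i\partial_s-z)^{-1}1_{A_\omega}\|\le\frac2\pi\sup_\omega|A_\omega|\le\frac2\pi\operatorname{diam}A .$$

If $A$ is convex with nonempty interior, its interior contains segments of length arbitrarily close to $\operatorname{diam}A$. Lemma 4 then gives the reverse inequality. ∎

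Two questions remain open here: the best universal constant for nonincreasing weights in dimension two, which lies in $(\frac4\pi,\frac9{2\pi}]$, and whether Theorem 3 holds in even dimensions.
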